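\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}

\newcommand{\pl}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}_4}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cone}{\widehat{X}}
\newcommand{\CHO}{\widetilde{\mathrm{CH}}_0}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}

\title{Zero cycles on exceptional varieties\\ by lowering the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Petrov, Semenov and Zainoulline:
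in characteristic other than $2$ and $3$, a zero cycle is determined up to
rational equivalence by its degree on every projective homogeneous variety of
type $\F$, ${}^1\E_6$ or $\E_7/P_7$ whose group has trivial Tits algebras.
A single induction on the degree of a closed point, modelled on Springer's
argument for quadratic forms, serves in all cases.
\end{abstract}

\section{Introduction}

A projective homogeneous variety $X$ under a semisimple group $G$ over a field
$k$ parametrizes the parabolic subgroups of $G$ of a fixed type. We record the
type by the set $\Theta$ of vertices which are deleted from the Dynkin diagram
to get the diagram of a Levi subgroup, and we number vertices as in Bourbaki.
Thus type $P_i$ means $\Theta=\{i\}$. We are concerned with the Chow group
$\CH_0(X)$ of zero cycles, and our purpose is a short proof of the following
result of V.~Petrov, N.~Semenov and K.~Zainoulline \cite{PSZ}.

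\begin{mainthm}
Suppose that $\operatorname{char}k\ne2,3$ and that $G$ is a simple $k$-group of
type $\F$, ${}^1\E_6$ or $\E_7$ whose Tits algebras are trivial. Let $X$ be a
projective $G$-homogeneous variety, of type $P_7$ in the case of $\E_7$.
Then $\deg\colon\CH_0(X)\to\zz$ is injective.
\end{mainthm}

The corresponding statement is due to I.~Panin \cite{Pa84} for Severi--Brauer
varieties, and to R.~Swan \cite{Sw89} and N.~Karpenko \cite{Ka91} for quadrics.
D.~Krashen \cite{Kr} reduced such statements to the $R$-triviality of symmetric
powers over prime-to-$p$ closed fields. The proof in \cite{PSZ} verifies his
condition by studying open orbits in symmetric powers and the Galois cohomology
of their stabilizers; it also uses a motivic decomposition and rational
correspondences. V.~Chernousov and A.~Merkurjev \cite{CM06} treated these and
many other varieties, in all characteristics, by linking the fields of minimal
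degree over which $X$ has a point through one-parameter families. An approach
by the Rost invariant and the Chain Lemma, suggested by Chernousov and M.~Rost,
is mentioned in \cite{PSZ}.

We start instead from a point of arbitrary degree $n$, with residue field
$k[t]/(p)$, and lift its coordinates to a polynomial vector $v$ of degree less
than $n$. Substituting $v$ into a quadratic form $f$, the cubic norm $N$ of an
Albert algebra, or the quartic invariant $q$ of $\E_7$, we get
$$
f(v)=p\,r,\qquad N(v)=p^2r,\qquad u^2-q(v)=p^3r,
$$
where $u$ is a suitable polynomial and, each time, $\deg r<n$. On a double or
triple cover of the line, such an identity expresses a multiple of the point
through points of smaller degree and one fixed class. Induction on $n$ does
the rest.

The first identity is T.~A.~Springer's \cite{Sp52}, and its use for zero cycles
on quadrics is known (cf.\ \cite[\S71]{EKM}). The third imitates the reduction
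of divisors on a hyperelliptic curve (cf.\ \cite{Ca87}). From \cite{CM06} we take
the idea of attaching the class of a point to its residue field and moving that
field in a family. Our contribution is the observation that Springer's descent
works for the cubic and the quartic as well. This removes the need for symmetric
powers, prime-to-$p$ closures, cohomological invariants, motives and
correspondences. About cycles we use only restriction, push-forward and divisors
of functions on curves; about the groups, only the classical facts stated in
\ref{opposite}, \ref{albert}, \ref{fts} and \ref{facts}.

For perfect $k$ the induction also shows that the image of the degree map is
$3\zz$ for an anisotropic twisted Cayley plane and $2\zz$ for an anisotropic
variety of type $\E_7/P_7$ as above. These facts are due to Rost and to
Ph.~Gille and N.~Semenov respectively; in \cite{GS} both are deduced from the
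norm principle.

Section~2 contains the induction. We apply it to Cayley planes in Section~3 and
to $\E_7/P_7$ in Section~4. Section~5 deals with all varieties of types $\F$ and
${}^1\E_6$.

\section{Zero cycles and residue fields}

This section gives a criterion for the vanishing of
$\CHO(X)=\ker(\deg\colon\CH_0(X)\to\zz)$, where $X$ is projective homogeneous
under an arbitrary semisimple group $G$. From now on all fields have
characteristic different from $2$ and $3$.

\begin{ntt}\label{opposite}
Let $x_0\in X(k)$. Let $U$ and $U^-$ be the unipotent radicals of its stabilizer
and of an opposite parabolic $k$-subgroup. As varieties they are affine spaces,
and $U^-\simeq U^-x_0$ is open in $X$, so $X$ is rational. Moreover, the morphism
$U\times U^-\to X$, $(g,g')\mapsto gg'x_0$, is surjective on $K$-points for every
field $K/k$ (see \cite[Expos\'e~XXVI, Corollaire~5.2]{DG}).
\end{ntt}

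\begin{lem}\label{isotropic}
If $X(k)\ne\emptyset$, then $\CHO(X)=0$.
\end{lem}

\begin{proof}
Let $x$ be a closed point and $K=k(x)$. By \ref{opposite}, any two $K$-points are
joined by the image of an affine line, so they are rationally equivalent on
$X_K$. Apply this to $x_0$ and a $K$-point over $x$. Pushing forward, we get
$x=[K:k]\,x_0$ in $\CH_0(X)$.
\end{proof}

\begin{ntt}\label{classes}
Let $L/k$ be a finite extension with $X(L)\ne\emptyset$. Denote by
$[L]\in\CH_0(X)$ the push-forward of the class of a rational point of $X_L$.
By Lemma~\ref{isotropic} it does not depend on the point. A closed point $x$ has
class $[k(x)]$, and $[L']=[L':L]\,[L]$ for a finite extension $L'/L$. Restricting
a class $z\in\CH_0(X)$ to $X_L$ and pushing it forward again, we obtain
\begin{equation}\label{transfer}
\deg(z)\,[L]=[L:k]\,z.
\end{equation}

Let $F$ be the function field of a regular projective curve $C$ over $k$, and
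suppose $X(F)\ne\emptyset$. An $F$-point extends to a morphism $C\to X$. So $X$
has a point over the residue field of every place $P$ of $F/k$, and pushing
forward a principal divisor gives
\begin{equation}\label{divisor}
\sum_P\ord_P(\alpha)\,[k(P)]=0\qquad\text{for all }\alpha\in F^*.
\end{equation}
\end{ntt}

\begin{ntt}\label{perfect}
For a finite extension $K/k$, the kernel of $\CH_0(X)\to\CH_0(X_K)$ is killed by
$[K:k]$. Suppose that $X$ has a point of degree at most $3$. Then $6\,\CHO(X)=0$
by Lemma~\ref{isotropic}. Purely inseparable extensions have degree prime to
$6$, so in proving $\CHO(X)=0$ we may replace $k$ by its perfect closure.
\end{ntt}

Here is the main step. We write $V[t]$ for $V\otimes_kk[t]$.

\begin{prop}\label{descent}
Let $k$ be perfect and $X(k)=\emptyset$. Let $d\in\{2,3\}$, $\delta\ge1$ and
$$
\chi(s,v)=s^d+a_1(v)s^{d-1}+\dots+a_d(v),
$$
where $a_i$ is a form of degree $i\delta$ on a finite-dimensional $k$-space $V$.
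Assume the following.
\begin{itemize}
\item[\rm(A)] If $L/k$ is a field extension and $\chi(s,v)=0$ for some $s\in L^*$
and $v\in V_L$, then $X(L)\ne\emptyset$.
\item[\rm(B)] If $p\in k[t]$ is monic and irreducible and $X$ has a point over
$k[t]/(p)$, then
$$
\chi(u,v)=p^c\,r,\qquad \deg r<\deg p,
$$
for some $c\ge1$ prime to $d$, some $u,r\in k[t]$, and some $v\in V[t]$ whose
leading coefficient is not a zero of $a_d$.
\end{itemize}
Then $\CH_0(X)$ is generated by one class of degree $d$. In particular,
$\CHO(X)=0$.
\end{prop}

\begin{proof}
Put $W=\{w\in V\mid a_d(w)\ne0\}$; this set is nonempty by (B). For $w\in W$ the
polynomial $\chi(s,w)$ has no root in $k$, by (A). As $d\le3$, the algebra
$k_w=k[s]/(\chi(s,w))$ is a field.

Let $v\in V[t]$ have degree $m$ and leading coefficient $w\in W$, and put
$$
F_v=k(t)[s]/(\chi(s,v)).
$$
The generator $\sigma=s/t^{m\delta}$ satisfies the monic equation
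$\chi(\sigma,v/t^m)=0$. Its coefficients are regular at $t=\infty$, where it
reduces to the irreducible equation $\chi(\sigma,w)=0$. Hence $F_v$ is a field
with a single place over $t=\infty$, and this place is unramified with residue
field $k_w$ (see \cite[Ch.~I, \S6]{Se}). By (A) we have $X(F_v)\ne\emptyset$, so
\eqref{divisor} applies to $F_v$.

First take $v=w_0+tw_1$ with $w_0,w_1\in W$. For the same reason there is a
single place over $t=0$, unramified with residue field $k_{w_0}$. Formula
\eqref{divisor} with $\alpha=t$ reads $[k_{w_0}]=[k_{w_1}]$. Thus the class
$z=[k_w]$, of degree $d$, is the same for all $w\in W$.

It remains to show that $[L]\in\zz z$ for every finite $L/k$ with
$X(L)\ne\emptyset$. We use induction on $n=[L:k]$. Since $k$ is perfect,
$L=k[t]/(p)$ for some $p$. Take $c,u,r,v$ from (B) and apply \eqref{divisor} to
$\alpha=u-s\in F_v^*$. This element is integral over $k[t]$, and its norm to
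$k(t)$ is $\chi(u,v)=p^cr$. So for every irreducible $\pi\in k[t]$ we have
$$
\sum_{P\mid\pi}\ord_P(\alpha)\,[k(P):k[t]/(\pi)]=\ord_\pi(p^cr),
$$
with all terms nonnegative. Consequently the places over $p$ contribute $c\,[L]$
to \eqref{divisor}. The other finite zeros of $\alpha$ have degree at most
$\deg r<n$, so their classes lie in $\zz z$ by induction. The place at infinity
has class $z$. Therefore $c\,[L]\in\zz z$. But $d\,[L]=nz$ by \eqref{transfer},
and $c$ is prime to $d$. Hence $[L]\in\zz z$.
\end{proof}

\begin{cor}\label{forms}
Let $f$ be a form of degree $d\in\{2,3\}$ over $k$ in at least two variables.
Suppose that for every field $L/k$ we have $X(L)\ne\emptyset$ if and only if $f_L$
is isotropic, and that in this case $f_L$ has a nontrivial zero of multiplicity
at least $d-1$. Then $\CHO(X)=0$.
\end{cor}

\begin{proof}
Restricting $f$ to a plane, we see that $X$ has a point of degree at most $d$.
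By \ref{perfect} and \ref{isotropic} we may assume that $k$ is perfect and $f$ is
anisotropic. Write the underlying space as $k\oplus V$ and scale $f$ so that
$f(s,0)=s^d$. We apply Proposition~\ref{descent} to $\chi=f$, with $\delta=1$.
Condition (A) is clear.

For (B), let $n=\deg p$ and let $\tau$ be the class of $t$ in $L=k[t]/(p)$. Write
a nontrivial zero of $f_L$ of multiplicity at least $d-1$ as $(u(\tau),v(\tau))$,
where $u\in k[t]$ and $v\in V[t]$ have degree less than $n$. Then $v\ne0$, and its
leading coefficient $w$ satisfies $a_d(w)=f(0,w)\ne0$ by anisotropy. The
polynomial $f(u,v)\in k[t]$ vanishes at $\tau$ to order at least $d-1$. Since $p$
is separable, $f(u,v)=p^{d-1}r$, and $\deg r\le d(n-1)-(d-1)n=n-d$.
\end{proof}

\begin{ntt}
For $d=2$ the condition on multiplicity holds automatically. Taking for $X$ the
quadric $f=0$ itself, we recover the theorem of Swan and Karpenko.
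\end{ntt}

\section{Twisted Cayley planes}

We now apply Corollary~\ref{forms} to a cubic form.

\begin{ntt}\label{albert}
Let $J$ be an Albert algebra over $k$, with cubic norm $N$, bilinear trace form
$T$ and quadratic adjoint map $x\mapsto x^\#$. The differential of $N$ at $x$ is
$T(x^\#,\cdot)$, and $x^{\#\#}=N(x)x$ (see \cite[\S\S37--38]{Inv}). The
\emph{twisted Cayley plane} of $J$ is the projective homogeneous variety of lines
$\langle e\rangle\subset J$ with $e^\#=0$ (see \cite[Theorem~7.2]{Ga01}).
\end{ntt}

\begin{thm}\label{cayley}
Let $X$ be a projective homogeneous variety which has a point over a field $L/k$
exactly when $N_L$ is isotropic. Then $\CHO(X)=0$. This applies in particular to
the twisted Cayley plane of $J$.
\end{thm}

\begin{proof}
If $x\in J_L$ is a nontrivial zero of $N$, then $x^{\#\#}=0$, so one of $x$, $x^\#$
is a nonzero element $e$ with $e^\#=0$. Conversely, at any such $e$ both $N$ and
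its differential vanish, by \ref{albert}. Both assertions now follow from
Corollary~\ref{forms}.
\end{proof}

\section{Varieties of type $\E_7/P_7$}

In this section $G$ is of type $\E_7$ with trivial Tits algebras and $X$ is of
type $P_7$. We may take $G$ simply connected.

\begin{ntt}\label{fts}
The $56$-dimensional representation $V$ of $G$, of highest weight $\omega_7$, is
defined over $k$. It carries an invariant nondegenerate alternating form $b$ and
an invariant nonzero symmetric $4$-linear form $q$ (see
\cite[Theorem~3.5]{Ga01}). We write $q(v)=q(v,v,v,v)$. The variety $X$ is the
closed orbit in $\pl(V)$. Let $\cone\subset V$ be the affine cone over it.

Over the separable closure $k_s$, the cocharacter $2\omega_7^\vee$ gives a grading
$$
V_{k_s}=V_3\oplus V_1\oplus V_{-1}\oplus V_{-3}
$$
with summands of dimensions $1,27,27,1$. The lines $V_{\pm3}$ are spanned by
highest and lowest weight vectors $e_\pm\in\cone(k_s)$, and the tangent space to
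$\cone$ at $e_\pm$ is $\Lie(G_{k_s})\,e_\pm=V_{\pm3}\oplus V_{\pm1}$.
\end{ntt}

\begin{thm}\label{E7}
$\CHO(X)=0$.
\end{thm}

We shall apply Proposition~\ref{descent} to $\chi(s,v)=s^2-q(v)$, with
$d=\delta=2$. The next two lemmas belong to the classical theory of Freudenthal
triple systems (cf.\ \cite[\S3]{Fe72}); we include their proofs.

\begin{lem}\label{identity}
The sum map $\cone\times\cone\to V$ is dominant. After multiplying $q$ by an
element of $k^*$ we have, for $e,e'\in\cone$ and $x,y\in V$,
\begin{gather}
6\,q(e,e,x,y)=b(e,x)\,b(e,y),\label{basic}\\
q(e+e')=b(e,e')^2,\qquad
q(e+\varepsilon x)\equiv\varepsilon^2\,b(e,x)^2\pmod{\varepsilon^3}.\label{square}
\end{gather}
\end{lem}

\begin{proof}
The differential of the sum map at the smooth point $(e_+,e_-)$ is onto, so the
map is dominant. By invariance under the cocharacter, the bilinear forms
$q(e_+,e_+,x,y)$ and $b(e_+,x)b(e_+,y)$ depend only on the components of $x$ and
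$y$ in the line $V_{-3}$, and the second form is nonzero. Since $X$ is
homogeneous, it follows that $6q(e,e,x,y)=\lambda\,b(e,x)b(e,y)$ for all
$e\in\cone$, with one constant $\lambda\in k_s$. This constant is unique, hence
Galois invariant. As $b(e,e)=0$, we get $q(e,e,e,x)=0$. Expanding $q$ now gives
\eqref{square} with a factor $\lambda$ on the right-hand sides. The sums $e+e'$
are dense and $q\ne0$, so $\lambda\ne0$, and we replace $q$ by $q/\lambda$.
\end{proof}

\begin{lem}\label{condA}
If $L/k$ is a field extension and $q(v)=s^2$ with $v\in V_L$, $s\in L^*$, then
$X(L)\ne\emptyset$.
\end{lem}

\begin{proof}
Define a cubic map $v\mapsto v^\flat$ on $V$ by $b(v^\flat,x)=2q(v,v,v,x)$. The
vector $v^\flat+sv$ is nonzero, because $b(v^\flat+sv,v)=2q(v)\ne0$. We claim that
it lies in $\cone$.

This is a closed condition on the variety $\{(s,v)\mid s^2=q(v)\ne0\}$, which is
\'etale over $V$. By Lemma~\ref{identity} it is therefore enough to check it at
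geometric points with $v=e+e'$, where $e,e'\in\cone$. By \eqref{square} we have
$s=b(e,e')$, after interchanging $e$ and $e'$ if necessary. Then \eqref{basic}
gives
$$
b(v^\flat,x)=6q(e,e,e',x)+6q(e',e',e,x)=s\,b(e-e',x),
$$
so $v^\flat+sv=2se\in\cone$.
\end{proof}

\begin{ntt}
Lemma~\ref{condA} is condition (A). Over a finite field $X$ has a rational point
by Lang's theorem, so we may assume that $k$ is infinite. Then $q$ takes a nonzero
value on $V$, and $X$ has a point of degree at most $2$ by Lemma~\ref{condA}.
By \ref{perfect} and \ref{isotropic} we may also assume that $k$ is perfect and
$X(k)=\emptyset$. It remains to verify (B). Let $L=k[t]/(p)$ be a field with
$X(L)\ne\emptyset$, let $\tau\in L$ be the class of $t$, and let $n=\deg p\ge2$.
\end{ntt}

\begin{ntt}
There is an $e\in\cone(L)$ with $q(\Tr_{L/k}e)\ne0$. Indeed, $\cone_L$ is rational
by \ref{opposite}, so its Weil restriction to $k$ is rational and has a dense set
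of $k$-points. Over $k_s$ this restriction is $\cone^n$, and $q\circ\Tr_{L/k}$
becomes the function $q(e_1+\dots+e_n)$. As $n\ge2$, this function is nonzero by
Lemma~\ref{identity}.
\end{ntt}

\begin{ntt}
Let $(\tau_i,e_i)$, $i=1,\dots,n$, be the conjugates of $(\tau,e)$ over $k$, and put
$$
v=\sum_{i=1}^n e_i\prod_{j\ne i}(t-\tau_j)\in V[t].
$$
This polynomial has degree $n-1$, and its leading coefficient $\Tr_{L/k}e$ is not
a zero of $q$. Since $v(\tau)=p'(\tau)e$ lies in $\cone$, formula \eqref{square}
gives
$$
q(v)\equiv\beta^2(t-\tau)^2\pmod{(t-\tau)^3},\qquad
\text{where }\beta=b(v(\tau),v'(\tau))\in L.
$$
Choose $h\in k[t]$ of degree less than $n$ with $h(\tau)=\beta/p'(\tau)$, and put
$u=ph$. Then $u^2$ satisfies the same congruence as $q(v)$. So the polynomial
$u^2-q(v)\in k[t]$ vanishes at $\tau$ to order at least $3$. Its degree is at most
$4n-2$, whence
$$
u^2-q(v)=p^3r,\qquad\deg r\le n-2.
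$$
This is (B) with $c=3$, and Theorem~\ref{E7} is proved.\qed
\end{ntt}

\section{The remaining varieties}

Finally, let $G$ be of type $\F$, or of type ${}^1\E_6$ with trivial Tits algebras,
and let $X$ be of type $\Theta$. We may assume that $G$ is simply connected and
that $X$ is not a point, so $\Theta\ne\emptyset$.

\begin{ntt}\label{facts}
We use the following standard facts.
\begin{enumerate}
\item[(a)] There is an Albert algebra $J$ such that $G$ is $\Aut(J)$ in type $\F$,
and is the isometry group of the norm $N$ of $J$ in type $\E_6$ (see
\cite[26.18]{Inv} and \cite[Theorem~1.4]{Ga01}). If $J$ is split, so is $G$.
\item[(b)] Over an extension of degree at most $2$, the algebra $J$ becomes a first
Tits construction (see \cite[39.19]{Inv}). A first Tits construction is split over
every field over which its norm is isotropic (see \cite[Ch.~IX, \S12]{Ja68}).
\item[(c)] If $N$ is isotropic, then $J$ is \emph{reduced}: there are an octonion
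algebra $\OO$ and $\gamma_1,\gamma_2,\gamma_3\in k^*$ such that $J$ is the Jordan
algebra of matrices $x\in M_3(\OO)$ with
$\gamma_ix_{ij}=\gamma_j\overline{x_{ji}}$ (see \cite[Ch.~5]{SV}).
\item[(d)] We have $X(k)\ne\emptyset$ if and only if all vertices of $\Theta$ are
circled in the Tits index of $G$. For reduced $J$ the index is as follows (see
\cite[Table~II]{Ti66}). If the norm $n_\OO$ of $\OO$ is isotropic, all vertices are
circled. Otherwise the set of circled vertices is $\{1,6\}$ in type $\E_6$; in type
$\F$ it is $\{4\}$ if $J$ has a nonzero nilpotent element, and empty if not.
\end{enumerate}
\end{ntt}

\begin{lem}\label{first}
If $J$ is a first Tits construction, then $\CHO(X)=0$.
\end{lem}

\begin{proof}
If $N_L$ is isotropic, then $G_L$ is split by (a) and (b), so $X(L)\ne\emptyset$.
Conversely, if $X(L)\ne\emptyset$, then $G_L$ has a proper parabolic subgroup and
hence contains $\mathbb G_m$. This torus acts faithfully on $J_L$ and preserves
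$N$, and an eigenvector of nonzero weight is a zero of $N$. So
Theorem~\ref{cayley} applies.
\end{proof}

\begin{lem}\label{reduced}
If $J$ is reduced, then $\CHO(X)=0$.
\end{lem}

\begin{proof}
In type $\E_6$ with $\Theta\subset\{1,6\}$ there is a rational point by (d), and
Lemma~\ref{isotropic} applies. In the other cases it suffices, by
Corollary~\ref{forms}, to find a quadratic form $f$ which is isotropic over $L$
exactly when $X(L)\ne\emptyset$. By (d) the form $f=n_\OO$ will do, unless $G$ is of
type $\F$ and $\Theta=\{4\}$.

In this last case take $f(y)=\sum_j\gamma_jn_\OO(y_j)$ on $\OO^3$. If $n_\OO$ is
isotropic over $L$, then so is $f$, and $X(L)\ne\emptyset$. Suppose then that
$\OO_L$ is a division algebra. By (d) we must show that $f_L$ is isotropic if and
only if $J_L$ contains an element $x\ne0$ with $x^2=0$.

For $x\in J_L$ we have $\gamma_i(x^2)_{ii}=\sum_j\gamma_jn_\OO(x_{ji})$. So if
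$x^2=0$, every column of $x$ is a zero of $f$. Conversely, let $f(y)=0$ with
$y\ne0$. Multiplying by the inverse of a nonzero coordinate, we may assume that
some $y_i$ equals $1$. The other two coordinates lie in an associative subalgebra
containing $1$, by Artin's theorem. The matrix with entries
$x_{ij}=\gamma_j\,y_i\overline{y_j}$ is then a nonzero element of $J_L$, and
$x^2=f(y)\,x=0$.
\end{proof}

\begin{ntt}
Now let $J$ be arbitrary. By (b) it becomes a first Tits construction over an
extension of degree $1$ or $2$, so $2\,\CHO(X)=0$ by Lemma~\ref{first} and
\ref{perfect}. The restriction of $N$ to a plane has a nontrivial zero over an
extension of degree $1$ or $3$, and $J$ is reduced over that extension by (c). So
$3\,\CHO(X)=0$ by Lemma~\ref{reduced} and \ref{perfect}. Hence $\CHO(X)=0$.
Together with Theorem~\ref{E7}, this proves the theorem stated in the
introduction.\qed
\end{ntt}

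\end{document}
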